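\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kp}{\mathfrak{p}}
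\newcommand{\kr}{\mathfrak{r}}
\newcommand{\ks}{\mathfrak{s}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\kz}{\mathfrak{z}}

\title{An index theorem for proper actions, and the Hochs--Landsman conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hochs and Song defined an equivariant index of deformed Dirac operators for
proper actions, and expressed it as an $L^2$-index on a slice. We compute this
index topologically, for all deformations: it is the index of a transversally
elliptic symbol. This removes their assumption that the deformation maps the
slice into a maximal compact subalgebra. For almost connected groups whose Levi
subgroups have finite centre, we deduce that quantisation commutes with
reduction at zero for all proper Hamiltonian actions with momentum maps proper
on a slice precisely if the group is amenable. We also settle the
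Hochs--Landsman conjecture. It is false as stated, but it is true, for every
unimodular Lie group, if the reduced space is nonempty.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be an almost connected Lie group, with maximal compact subgroup $K$,
acting properly on a manifold $M$. Let $\cE \to M$ be an equivariant Clifford
module. An equivariant map $\psi\colon M \to \kg$ induces a vector field
$v^\psi$. If the zeroes of $v^\psi$ form a cocompact set, then Hochs and Song
\cite{HS1} use it to deform the Dirac operator on $\cE$, and obtain the
\emph{$G$-index}
\[
\ind_G(\cE,\psi) \in KK(C_0(G/K)\rtimes G,\C) \cong \hat R(K).
\]
The main theorem of \cite{HS2} identifies it with the $L^2$-index of an operator
on a slice $N$, where $M = G\times_K N$.

Both sides of that equality are analytic. If $\psi(N)\subset \kk$, then the
operator on $N$ is of the kind studied by Braverman \cite{Br}, and his index
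theorem computes its index. (See \cite{LRS} for another proof of that theorem.)
The quantisation commutes with reduction results in \cite{HS2,HS3} depend on
this condition on $\psi$. It fails for momentum maps as basic as those of $T^*G$
and $T^*(G/K)$ if $G$ is noncompact, and the cases where it fails are singled
out in \cite{HS2} as potentially the most interesting.

Our main result, Theorem \ref{thm index}, is that for \emph{every} $\psi$, the
$G$-index is Atiyah's index of the transversally elliptic symbol
$ic(\xi - v^\psi)$ on $N$. So it can be computed near the zeroes of $v^\psi$. If
the set $Z = N\cap \psi^{-1}(\kk)$ is cut out cleanly, then the $G$-index is
Braverman's index on $Z$ (Theorem \ref{thm Z}). This extends the
$\Spinc$-quantisation commutes with reduction theorem of \cite{HS2}, which
concerns the case $Z=N$.

For Hamiltonian actions, the map $\psi$ is dictated by the symplectic form, and
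one cannot arrange that $Z=N$. Hochs and Landsman \cite[Conjecture 1.1]{HL}
conjectured that quantisation commutes with reduction at zero for proper,
cocompact actions by unimodular Lie groups. They proved this for groups with a
cocompact, discrete, normal subgroup. Mathai and Zhang \cite{MZ} proved it for
high powers of the prequantum line bundle, and for the bundle itself if $\kg$
has an invariant inner product. Hochs and Mathai \cite{HM} extended the
conjecture and the asymptotic result to non-cocompact actions. We obtain the
following results, none of which involves powers of the line bundle.
\begin{itemize}
\item For almost connected amenable groups, quantisation commutes with reduction
at zero, if the momentum map is proper on a slice. The action need not be
cocompact and zero need not be a regular value. Among groups whose Levi
subgroups have finite centre, such as linear groups, this property characterises
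the amenable ones (Theorem \ref{thm QR} and Corollary \ref{cor iff}).
\item The Hochs--Landsman conjecture fails for the hyperbolic plane, and hence
so does the conjecture of Hochs and Mathai. It holds for all unimodular Lie
groups with amenable identity components, and it holds whenever the reduced
space is nonempty (Theorem \ref{thm HL}).
\end{itemize}
The counterexample comes from a shift by the weights of the spinor module of
$\kg/\kk$. This shift is also present in the $\Spinc$-formulas of
\cite{HS2,HS3}. The positive results rest on a pointwise vanishing criterion,
Proposition \ref{prop vanish}. It extends estimates of Tian and Zhang \cite{TZ}
and the positivity conditions of Paradan and Vergne \cite{P01,PV} to arbitrary
maps $\psi$. The lack of such a criterion is the difficulty noted in
\cite[Remark 3.3]{MZ}.

Two things are not achieved here. Our formula for $\Spinc$-multiplicities in
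terms of reduced spaces needs a transversality condition, although the index
theorem does not. And in the non-cocompact case, we do not classify the groups
with Levi subgroups of infinite centre for which quantisation commutes with
reduction.

\section{Preliminaries}

Until Section \ref{sec HL}, the group $G$ is almost connected. For
$\chi\in\hat R(K)$, we write $\chi^K$ for the multiplicity of the trivial
representation. Clifford modules are graded and Hermitian, and $c(u)$ is odd and
skew-adjoint, with $c(u)^2=-|u|^2$. Tensor products are graded. When a
Riemannian metric is deformed, the Clifford action is transported along with it.

\subsection{The $G$-index}

For $X\in\kg$, set $v^X_m = \frac{d}{dt}|_{t=0}\exp(-tX)m$, and let
$v^\psi_m = v^{\psi(m)}_m$. Suppose that the zeroes of $v^\psi$ form a cocompact
set. Fix a slice $N$ with $M=G\times_K N$, which exists by \cite{Abels}, and a
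$K$-invariant inner product on $\kg$. Let $\kp=\kk^\perp$, and write
$\psi|_N=\psi_\kk+\psi_\kp$. The map $y\mapsto v^y$ gives a decomposition
\[
TM|_N = TN\oplus (N\times\kp).
\]
The $G$-index does not depend on the complete invariant metric on $M$. So we may
suppose that this sum is orthogonal, with the given inner product on $\kp$. Let
$D^N$ be the Dirac operator on $\cE|_N$. A positive invariant function $f$ is
\emph{$\rho$-admissible} if $f^2\geq \rho\,(|df|+f+1)$.

\begin{theorem}[{\cite[Theorem 3.2]{HS2}}] \label{thm HS}
There is a function $\rho$ such that for all $\rho$-admissible $f$,
\[
\ind_G(\cE,\psi) = \bigl[\ker_{L^2}(D^N - ifc(v^\psi))^+\bigr]
- \bigl[\ker_{L^2}(D^N - ifc(v^\psi))^-\bigr] \quad\in\hat R(K).
\]
\end{theorem}

\subsection{Transversally elliptic symbols} \label{sec TE}

For a $K$-manifold $X$, let $T^*_KX$ be the set of covectors that annihilate the
$K$-orbits. An equivariant symbol $\sigma$ that is invertible on $T^*_KX$
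outside a compact set has an index $\ind_K^X(\sigma)\in\hat R(K)$. We use the
following properties; see \cite[Lectures 3 and 4]{Atiyah} and \cite{PV}.
\begin{enumerate}
\item The index depends only on the class of $\sigma$ in $K_K(T^*_KX)$, and is
compatible with open embeddings.
\item If $X=K\times_HY$, then $\ind_K^X(\sigma)^K=\ind_H^Y(\sigma|_Y)^H$.
\item Let $\nu\to X$ be an equivariant Euclidean vector bundle. Make
$\Lambda\nu_\C$ a Clifford module for $\nu\oplus\nu$ by
\begin{equation}\label{eq Lambda}
c(y,y') = (y\wedge{} - \iota_y) + i(y'\wedge{} + \iota_{y'}).
\end{equation}
The product of $\sigma$ with the Bott symbol $(y,\eta)\mapsto ic(\eta,-y)$ is a
symbol on the total space of $\nu$, with the same index as $\sigma$.
\end{enumerate}

\section{The index theorem}

\subsection{The results}

The covectors at $n\in N$ that annihilate the $G$-orbit through $n$ form a space
that restricts isomorphically onto $(T^*_KN)_n$. For $\xi$ in this space, set
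\[
\sigma_\psi(n,\xi) := ic(\xi - v^\psi_n)\colon \cE^+_n\to\cE^-_n.
\]
Since $\xi\perp v^\psi_n$, this is invertible unless $\xi=0$ and $v^\psi_n=0$.
Its class does not depend on the metric.

\begin{theorem}[Index theorem] \label{thm index}
For every equivariant map $\psi\colon M\to\kg$ such that the zeroes of $v^\psi$
form a cocompact set,
\[
\ind_G(\cE,\psi) = \ind_K^N(\sigma_\psi).
\]
\end{theorem}

In particular, the $G$-index depends only on the data near the zeroes of
$v^\psi$, and it is additive over disjoint closed pieces of the zero set. From
now on, we also use the right hand side as a definition if $M$ is not complete.

The zeroes of $v^\psi$ in $N$ lie in $Z:=\psi_\kp^{-1}(0)$. We say that $Z$ is
\emph{clean} if it is a submanifold of $N$ with $TZ=\ker d\psi_\kp$. Then
$d\psi_\kp$ identifies its normal bundle in $N$ with a subbundle
$\nu\subset Z\times\kp$. So $TM|_Z$ contains two copies of $\nu$: the normal
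bundle, and $\{v^y; y\in\nu\}$. Choose the metric so that they are isometric to
$\nu$, and orthogonal to each other and to $TZ$. Then there is a Clifford module
$\cE_Z\to Z$ such that
\[
\cE|_Z = \cE_Z\otimes\Lambda\nu_\C,
\]
with the two copies of $\nu$ acting, in this order, as in \eqref{eq Lambda}.

\begin{theorem} \label{thm Z}
If $Z$ is clean near the zeroes of $v^\psi$, then
$\ind_G(\cE,\psi)=\ind_K(\cE_Z,\psi|_Z)$. The right hand side is Braverman's
index, on a neighbourhood in $Z$ of these zeroes.
\end{theorem}

The case $Z=N$ gives \cite[Corollary 3.8]{HS2}. The computation for $T^*(G/K)$
in \cite[Proposition 4.9]{HS2} is a case where $Z$ is a point.

Now let $G$ be connected, and let $\cE$ be the spinor bundle of an equivariant
$\Spinc$-structure on an even-dimensional manifold $M$. Let $\mu\colon M\to\kg^*$
be the momentum map of an invariant connection on the determinant line bundle.
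Let $\psi|_N$ be dual to $\mu|_N$.

\begin{corollary} \label{cor spinc}
Suppose that $\mu|_N$ is proper, and that the zeroes of $v^\psi$ form a
cocompact set. Let $\kp=\kp_1\oplus\kp_2$ be an orthogonal, $K$-invariant
decomposition, with $\kp_2$ even-dimensional and equivariantly $\mathrm{Spin}$.
Suppose that $\psi_\kp$ takes values in $\kp_1$, and that $0$ is a regular value
of $\psi_\kp\colon N\to\kp_1$. Then $Z$ is a $\Spinc$-manifold, and
\[
\ind_G(\cE,\psi) = Q^{\Spinc}_K(Z)\otimes S_{\kp_2}.
\]
Here $Q^{\Spinc}_K(Z)$ is the quantisation defined in \cite{HSD}, whose
multiplicities are sums of quantisations of the reduced spaces
$Z_\xi=(\mu^{-1}(\xi)\cap N)/K_\xi$, for $\xi\in\kk^*$. If the generic
stabilisers on $Z$ are Abelian, then the representation with highest weight
$\lambda$ has multiplicity $Q(Z_{\lambda+\rho_K})$ in $Q^{\Spinc}_K(Z)$, where
$\rho_K$ is half the sum of the positive roots.
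\end{corollary}

\begin{proof}
We have $\nu=Z\times\kp_1$, so $\cE_Z=S_Z\otimes S_{\kp_2}$ for a spinor bundle
$S_Z$ on $Z$. As $K$ is connected, $\det(\kp_1)_\C$ is trivial. So the
determinant line bundle of $S_Z$ is the restriction of the one on $M$, and
$\mu|_Z$ is a proper momentum map for it. Now apply Theorem \ref{thm Z} and
\cite[Theorem 3.9]{HSD}.
\end{proof}

If $\kp_1=0$, this is the formula underlying \cite[Corollary 4.15]{HS2}. If
$\kp_2=0$, then there is no condition on $G/K$. For example, $M=T^*G$ gives
$Z=T^*K$.

\subsection{Excision}

We work in a setting that also covers Section \ref{sec HL}. Let $\Gamma$ be a
unimodular Lie group, acting properly and isometrically on a Riemannian manifold
$X$. All data are equivariant.

\begin{definition}
A \emph{tame quadruple} $(X,E,\varphi,T)$ consists of a Clifford module $E\to X$,
a map $\varphi$ from $X$ to the Lie algebra of $\Gamma$, and an odd, self-adjoint
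endomorphism $T$ of $E$ that anticommutes with $c(TX)$, such that
\[
\Sigma := \{x\in X;\ v^\varphi_x=0 \text{ and $T_x$ is not invertible}\}
\]
is cocompact.
\end{definition}

Let $D$ be the Dirac operator of a Clifford connection on $E$. Write
\[
v=v^\varphi,\qquad \Phi=-ic(v)+T,\qquad D_t=D+t\Phi.
\]
Then $\Phi^2=|v|^2+T^2$. We only consider \emph{invariant} sections $s$, with the
norm $\|hs\|_{L^2}$ for a function $h$ such that
$\int_\Gamma h(gx)^2\,dg=1$ for all $x$. By unimodularity, the divergence
theorem holds for invariant vector fields with cocompact supports and the
measure $h^2dx$. The Rellich lemma holds on cocompact sets; see \cite{MZ,HM}. In
a local orthonormal frame,
\begin{equation}\label{eq B}
B:=D\Phi+\Phi D = -i\sum_j c(e_j)c(\nabla_{e_j}v) + 2i\nabla_v
+ \sum_j c(e_j)\nabla_{e_j}T.
\end{equation}
On invariant sections, $B$ is a vector bundle endomorphism, because $v$ is
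tangent to the orbits.

We call the quadruple \emph{coercive} if $X$ is complete, the least eigenvalue of
$\Phi^2$ tends to infinity on $X/\Gamma$, and $\pm B\leq\frac12\Phi^2+C$ for a
constant $C$. Then for $t\geq1$,
\begin{equation}\label{eq coercive}
\|D_ts\|^2\geq \|Ds\|^2+\tfrac12t^2\|\Phi s\|^2-Ct\|s\|^2.
\end{equation}
So the closure of $D_t$ is self-adjoint with compact resolvent, and its domain
does not depend on $t\geq 1$. Hence neither does the index of $D_t^+$. We call
this integer the \emph{invariant index} of the quadruple.

Replacing $(\varphi,T)$ by $(f\varphi,fT)$ replaces $B$ by $fB+c(df)\Phi$. If $X$
is complete, the result is therefore coercive if $f$ is $\rho$-admissible outside
a cocompact set, for $\rho$ large enough. Such functions exist: let $1/f$ be a
linear combination of a partition of unity with small positive coefficients. So
every tame quadruple can be made coercive, by rescaling the metric, $\varphi$ and
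$T$ away from $\Sigma$. The next lemma shows that this defines its invariant
index. It is a version of the relative index theorem of \cite{GL}.

\begin{lemma} \label{lem excision}
\begin{enumerate}
\item[(a)] Coercive quadruples that are isomorphic near their sets $\Sigma$ have
the same invariant index. This remains true if the operators $D$ differ there by
a term of order zero.
\item[(b)] The invariant index is constant along a homotopy of tame quadruples on
$X$ whose sets $\Sigma$ lie in a fixed cocompact set.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $D_t$ and $D_t'$ be the two operators. Let $\chi$ be an invariant
function, equal to $1$ near $\Sigma$, with cocompact support in the region where
the quadruples agree. Reverse the grading in the second quadruple. The odd
operator
\[
\begin{pmatrix} D_t & t\chi\\ t\chi & -D_t'\end{pmatrix}
\]
is a relatively compact perturbation of its diagonal part. So its index is the
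difference of the two invariant indices. The off-diagonal entries of its square
have norms $O(t)$, because $D_t\chi-\chi D_t'$ is bounded and independent of $t$.
By \eqref{eq coercive}, the diagonal entries of its square are at least
$\varepsilon t^2-Ct$, for some $\varepsilon>0$. So it is invertible for large $t$.

(b) Let $\chi\colon X\to[0,1]$ be invariant and cocompactly supported, and equal
to $1$ near the fixed cocompact set. At $x\in X$, replace the homotopy parameter
$\tau$ by $\tau\chi(x)$. This does not affect the invariant indices, by (a). The
new homotopy is constant outside a cocompact set, so it yields a continuous path
of Fredholm operators.
\end{proof}

By (a), the invariant index is zero if $\Sigma$ is empty, and it is additive over
disjoint closed pieces of $\Sigma$.

\subsection{Proofs of the index theorems}

Let $\Gamma=K$. The \emph{analytic index} of a tame quadruple is the element of
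$\hat R(K)$ in which $V\in\hat K$ has as its multiplicity the invariant index for
$E\otimes V^*$. The \emph{topological index} is the index of the symbol
$ic(\xi-v)+T$. If $T=0$, then the two are equal by \cite[Theorem 5.5]{Br}.

\begin{proposition} \label{prop an top}
The analytic and topological indices of any tame quadruple are equal.
\end{proposition}

\begin{proof}
We modify the quadruple until $T=0$, without changing either index.

\emph{Step 1: we may assume that $X$ is even-dimensional and invariantly
oriented.} Let $\ell$ be $\det TX$ or $\det TX\oplus\R$, whichever has an
even-dimensional total space. That total space is canonically oriented. The
bundle $\ell$ is flat, and the vector fields induced by $\kk$ on it are
horizontal. Pull $E$ and $\varphi$ back to $\ell$, tensor $E$ with
$\Lambda\ell_\C$, and add $y\wedge{}+\iota_y$ to $T$ at $y\in\ell$. The
topological index is unchanged, by property 3 in Subsection \ref{sec TE}. A
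coercive quadruple remains coercive, and $D_t$ is replaced by its sum with the
fibrewise operator
\begin{equation}\label{eq osc}
d+d^*+t(y\wedge{}+\iota_y).
\end{equation}
The two summands anticommute. In each fibre, the $L^2$-kernel of \eqref{eq osc}
is spanned by $e^{-t|y|^2/2}$. So the analytic index is unchanged too.

\emph{Step 2: the form of $T$.} Let $\gamma$ be the chirality operator. Write
$E=E_1\oplus E_2$, where the grading operator equals $\gamma$ on $E_1$ and
$-\gamma$ on $E_2$. These are Clifford submodules, and $T$ interchanges them. So
$T=\gamma(u+u^*)$, for a map $u\colon E_1\to E_2$ that commutes with the Clifford
action. Conversely, two ungraded Clifford modules and such a map $u$ determine
$(E,T)$.

Choose compact, invariant domains $W\subset \operatorname{int}W'$ in $X$, with
smooth boundaries and $\Sigma\subset\operatorname{int}W$. By doubling a larger
domain, embed $W'$ in a closed, oriented $K$-manifold $\hat X$. Extend the metric
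and $\varphi$ to $\hat X$. Over $W'$, the Clifford module $E_2$ is a summand of
$F=\Cl(T\hat X)\otimes V$, for some finite-dimensional representation $V$.
Indeed, it is a quotient of $\Cl(TX)\otimes E_2$, and the vector bundle $E_2$ is
a summand of a trivial one. Add a complementary summand to both $E_1$ and $E_2$,
and extend $u$ by the identity on it. Neither index changes, and now $E_2=F$ over
$W'$.

\emph{Step 3: removing $T$.} Let $\Delta\subset\partial W$ be the compact set of
boundary points where $u$ is not invertible. Then $v$ has no zeroes on $\Delta$.
The manifold $Y=\hat X\setminus\Delta$ is the union of the open sets
\[
\operatorname{int}W\cup\{x\in\operatorname{int}W';\ u_x\text{ is invertible}\}
\quad\text{and}\quad \hat X\setminus W.
\]
Use $u$ to glue $E_1$ on the first set to $F$ on the second. Extend $E_2$ by $F$,
and $u$ by the identity. Choose a compatible Hermitian metric that is unchanged
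near $\Sigma$. This gives a tame quadruple on $Y$ with the same set $\Sigma$,
equal to the old one near $\Sigma$. So it has the same two indices.

The zero set of $v$ in $\hat X$ is closed and disjoint from $\Delta$, so it is a
compact subset of $Y$. Therefore, both indices are constant along the homotopy
$\tau T$, for $\tau\in[0,1]$. At $\tau=0$, Braverman's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm index}]
Since $v^{\psi_\kp}$ is orthogonal to $N$, the quadruple
$(N,\cE|_N,\psi_\kk,-ic(v^{\psi_\kp}))$ is tame. Its symbol is $\sigma_\psi$.
Given $V\in\hat K$, choose $f$ in Theorem \ref{thm HS} so that the quadruple,
rescaled by $f$ and twisted by $V^*$, is coercive. By Lemma \ref{lem excision},
the multiplicities of $V$ in the $G$-index and in the analytic index are equal.
Now apply Proposition \ref{prop an top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Z}]
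Near the zeroes of $v^\psi$, identify $N$ with a neighbourhood of the zero
section of $\nu$, with points $(z,y)$. We may assume that $\cE$ is pulled back
from $Z$, and that the metric is defined by a connection on $\nu$. The homotopy
\[
\psi_\kk(z,\tau y)+\tau^{-1}\psi_\kp(z,\tau y),\qquad \tau\in[0,1],
\]
does not change the zero set on a small enough neighbourhood. It deforms $\psi$
into $\psi_\kk(z)+y$. The symbol is then invertible wherever $y\neq0$, because of
the term $c(v^y)$. The vertical part of $v^{\psi_\kk}$ vanishes where $y=0$, so
it can be removed by a linear homotopy. What remains is the product of the symbol
of $(\cE_Z,\psi|_Z)$ with the Bott symbol of $\nu$. The claim follows from
Theorem \ref{thm index}, applied to $M$ and to $Z$.
\end{proof}

\section{A vanishing criterion}

Let $A$ be an operator on a real vector space $V$ that is skew-symmetric for some
inner product. We write $a_A(V)$, or $a(A)$, for the sum of the positive
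eigenvalues of $A/i$ on $V_\C$.

Consider a tame quadruple for a unimodular group $\Gamma$. For $x\in\Sigma$, the
element $\beta=\varphi(x)$ fixes $x$. So it acts on $E_x$, and on the two
summands of $T_xX=O\oplus S$, where $O=T_x(\Gamma x)$ and $S=O^\perp$. Let
$e(x)$ be the least eigenvalue of $\beta/i$ on $E_x$, and set
\[
w(x):=e(x)+a_\beta(S).
\]

\begin{proposition} \label{prop vanish}
If $w(x)>0$ for all $x\in\Sigma$, then the invariant index is zero.
\end{proposition}

\begin{proof}
Fix $x\in\Sigma$, and let $A=\nabla v\colon T_xX\to T_xX$. Since $v$ vanishes on
the orbit, $A|_O=0$. On $S$, we have $A=-\beta+F$, where $F\colon S\to O$ comes
from $d\varphi$ and commutes with $\beta$. In particular, $\tr A=0$. Let $B_0$ be
the sum of the first two terms in \eqref{eq B}. We first show that
\begin{equation}\label{eq pointwise}
B_0(x)+\tr|A|\geq 2w(x).
\end{equation}

For a skew-symmetric operator $C$ on $T_xX$, set
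$\kappa(C)=\frac14\sum_jc(e_j)c(Ce_j)$. On any nonzero Clifford module, the least
eigenvalue of $\kappa(C)/i$ is $-a(C)/2$. The element $\beta$ acts on $E_x$ as
$\kappa(\beta)+\beta'$, where $\beta'$ commutes with the Clifford action. So
\[
\beta'/i\geq e(x)+\tfrac12\bigl(a_\beta(S)+a_\beta(O)\bigr).
\]
For invariant sections $s$, the endomorphism defined by $\nabla_v$ is given at
$x$ by $-\beta$. Hence
\[
B_0(x)=\tfrac2i\bigl(\kappa(C)+\beta'\bigr),\qquad
C=A-A^t+\beta=-\beta|_S+\beta|_O+F-F^t.
\]
So \eqref{eq pointwise} follows from the identity
\begin{equation}\label{eq trace}
\tr|A|-a(C)=a_\beta(S)-a_\beta(O).
\end{equation}

To prove \eqref{eq trace}, decompose $S$ and $O$ into weight spaces for $\beta$,
and take the singular value decomposition of $F$ on each of these. Apart from
blocks where all terms vanish, there are four kinds of blocks.
\begin{itemize}
\item A plane of weight $\alpha>0$ in $\ker F$. Here $\tr|A|=2\alpha$ and
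$a(C)=\alpha$.
\item A plane of weight $\alpha>0$ in $O$, orthogonal to the image of $F$. Here
$\tr|A|=0$ and $a(C)=\alpha$.
\item A plane of weight $\alpha>0$ in $S$ together with its image in $O$, with
singular value $\lambda$. Here $C$ is the complex matrix
$\left(\begin{smallmatrix}-i\alpha&-\lambda\\ \lambda&i\alpha
\end{smallmatrix}\right)$, and $\tr|A|=a(C)=2\sqrt{\alpha^2+\lambda^2}$.
\item A line of weight zero in $S$ together with its image, with singular value
$\lambda$. Here $\tr|A|=a(C)=\lambda$.
\end{itemize}
In each case, \eqref{eq trace} holds.

By Lemma \ref{lem excision}, we may multiply $T$ by a small positive constant, so
that $B+\tr|A|>0$ on $\Sigma$. We may also assume that the quadruple is coercive.
At $x\in\Sigma$, the polar decomposition of $A$ gives a $\Gamma_x$-equivariant
operator $U_x$ with $\|U_x\|\leq1$ and $\tr(U_xA)=\tr|A|$. The condition
$B+\tr(U\nabla v)>0$ is open in $x$ and convex in $U$. Using slices and a
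partition of unity, we obtain an invariant endomorphism $U$ of $TX$ with
$\|U\|\leq1$ that satisfies this condition on $\Sigma$. The vector field $u=Uv$
satisfies $|u|\leq|v|$, and $\dv u=\tr(U\nabla v)$ on $\Sigma$. So
$B+\dv u\geq\varepsilon>0$ on a relatively cocompact neighbourhood $\Omega$ of
$\Sigma$.

Let $s$ be invariant and supported in $\Omega$. Expanding
$\|\nabla s+tu\otimes s\|^2\geq0$ gives
\[
\|\nabla s\|^2+t^2\bigl\||v|s\bigr\|^2\geq t\langle(\dv u)s,s\rangle.
\]
By the Weitzenb\"ock formula, it follows that
$\|D_ts\|^2\geq(\varepsilon t-C')\|s\|^2$ for a constant $C'$. For sections
supported outside a fixed smaller neighbourhood of $\Sigma$, the same inequality
follows from \eqref{eq coercive} if $t$ is large. Choose invariant functions with
$\chi_0^2+\chi_1^2=1$, subordinate to these two regions. Then
\[
\|D_ts\|^2=\sum_j\|D_t\chi_js\|^2-\sum_j\bigl\||d\chi_j|s\bigr\|^2.
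\]
So $D_t$ is invertible for large $t$.
\end{proof}

\section{Quantisation commutes with reduction}

\subsection{The result} \label{sec QR}

Let $G$ act properly on a symplectic manifold $(M,\omega)$. Let $L\to M$ be an
equivariant Hermitian line bundle, with an invariant connection of curvature
$-i\omega$. The momentum map is defined by
$\mathcal{L}_X-\nabla^L_{v^X}=i\langle\mu,X\rangle$. Then
\[
d\langle\mu,X\rangle=-\omega(v^X,\cdot\,),\qquad
\omega(v^X,v^Y)=\langle\mu,[X,Y]\rangle.
\]
Let $J$ be an invariant, compatible almost complex structure, and let
$\cE=\Lambda_JTM\otimes L$, with $c(u)=u\wedge{}-\iota_u$. We call $M$ a
\emph{prequantised proper $G$-manifold}.

Suppose that $\mu|_N$ is proper. This holds if $M/G$ is compact, and if $\mu$ is
$G$-proper in the sense of \cite{HS2}. Let $\psi|_N$ be dual to $\mu|_N$, for the
inner product on $\kg$. On $TN$, we have $d|\mu|^2=-2\omega(v^\psi,\cdot\,)$. So
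if $r>0$ is a regular value of $|\mu|$ on $N$, then $\sigma_\psi$ has an index
$q(r)\in\hat R(K)$ on $N_r=\{n\in N;|\mu(n)|<r\}$. Set
\[
Q_G(M):=\lim_{r\to\infty}q(r),\qquad Q(M_0):=\lim_{r\to0}q(r)^K,
\]
where $M_0=\mu^{-1}(0)/G$, and the first limit is taken for each multiplicity
separately. These limits exist, and do not depend on the inner product, by Lemma
\ref{lem limits}. If the zeroes of $v^\psi$ form a cocompact set, then
$Q_G(M)=\ind_G(\cE,\psi)$ by Theorem \ref{thm index}.

The number $Q(M_0)$ is the usual one. If $0$ is a regular value of $\mu$, then it
is the Riemann--Roch number of the orbifold $M_0$ (Lemma \ref{lem regular}). In
general, $Z$ is a Hamiltonian $K$-manifold near $\mu^{-1}(0)$, with reduced space
$M_0$. By Lemma \ref{lem EZ} and Theorem \ref{thm Z}, the number $Q(M_0)$ is the
invariant part of the Riemann--Roch character of $Z$, localised at the zero level
set. This is the quantisation of a singular reduced space as treated in
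\cite{P01,PV}, following \cite{MS}.

A connected Lie group is amenable precisely if its Levi subgroups are compact.

\begin{theorem} \label{thm QR}
Let $G$ be an almost connected Lie group. Consider prequantised proper
$G$-manifolds $M$ for which $\mu|_N$ is proper.
\begin{enumerate}
\item[(a)] If $G$ is amenable, then $Q_G(M)^K=Q(M_0)$.
\item[(b)] Suppose that $G$ is connected, and that $\kk$ has a complementary
ideal $\kp$ in $\kg$. Then
\[
Q_G(M)=\sum_\lambda Q(M_\lambda)V_\lambda.
\]
The sum runs over the dominant weights $\lambda\in\kk^*\subset\kg^*$. The space
$M_\lambda=\mu^{-1}(\lambda)/G_\lambda$ equals the reduced space $Z_\lambda$ of
the Hamiltonian $K$-manifold $Z$, and is quantised as such.
\item[(c)] If $G$ has a closed subgroup that is a connected finite cover of
$\PSL(2,\R)$, then there is an $M$ with $M_0=\emptyset$ and $Q_G(M)^K=\pm1$. For
this $M$, the zeroes of $v^\psi$ form a single orbit.
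\end{enumerate}
\end{theorem}

\begin{corollary} \label{cor iff}
Suppose that the Levi subgroups of $G$ have finite centre. Then $Q_G(M)^K=Q(M_0)$
for all $M$ as in Theorem \ref{thm QR} if and only if $G$ is amenable.
\end{corollary}

\begin{proof}
A noncompact Levi subgroup contains a connected subgroup $H$ with Lie algebra
$\mathfrak{sl}(2,\R)$. Connected semisimple linear groups are closed and have
finite centres. So $\Ad_G(H)$ is closed and has finite centre. The kernel of
$H\to\Ad_G(H)$ lies in the centre of the Levi subgroup, so it is finite. Hence
$H$ is closed in $G$, and is a finite cover of $\PSL(2,\R)$.
\end{proof}

\begin{remark}
Part (b) applies to the universal cover of $\PSL(2,\R)$, for which $K$ is
trivial. So the condition on the centre cannot be omitted from Corollary
\ref{cor iff}.
\end{remark}

\subsection{Weights at the zeroes}

Let $V$ be a symplectic representation of a compact group, and let $\beta$ be an
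element of its Lie algebra. An invariant compatible complex structure makes $V$ a
unitary representation. Its isomorphism class does not change if the symplectic
form is deformed invariantly. Let $a^+_\beta(V)$ and $-a^-_\beta(V)$ be the sums
of the positive and the negative eigenvalues of $\beta/i$ on it. Then
$a^+_\beta+a^-_\beta=a_\beta$. If $V$ has an invariant Lagrangian subspace $P$,
then $V\cong P_\C$, so $a^+_\beta(V)=a_\beta(P)$. If $\omega(x,\beta x)>0$ for
all $x\neq0$, then $a^-_\beta(V)=0$.

Let $m\in N$ be a zero of $v^\psi$, and let $\beta=\psi(m)$. The least eigenvalue
of $\beta/i$ on $\cE_m$ is $\langle\mu(m),\beta\rangle-a^-_\beta(T_mM)$, and
$S\cong T_mM/(\kg\cdot m)$. So
\begin{equation}\label{eq w}
w(m)=\langle\mu(m),\beta\rangle+a^+_\beta(T_mM)-a_\beta(\kg/\kg_m)
\geq\langle\mu(m),\beta\rangle-a_\beta(\kg).
\end{equation}

For $n\in N$, let $P=\kp\cdot n\cong\kp$, and let $P'$ be the symplectic
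complement of $T_nN$. The form $\omega$ identifies $P'$ with $\kp^*$. Its
restrictions to $P$ and $P'$ are a form $A_n=\langle\mu(n),[\cdot,\cdot]\rangle$
on $\kp$, and a form $A'_n$ on $\kp^*$. Both depend continuously on $n$.

\begin{lemma} \label{lem small}
Let $n\in Z$, and suppose that $\|A_n\|\|A_n'\|<1$. Then $\psi_\kp$ is a
submersion at $n$, and $T_nZ$ is symplectic. If $v^\psi_n=0$ and $\beta=\psi(n)$,
then $w(n)\geq\langle\mu(n),\beta\rangle$.
\end{lemma}

\begin{proof}
The matrix
$\left(\begin{smallmatrix}\tau A_n&1\\-1&A'_n\end{smallmatrix}\right)$ is
invertible for $\tau\in[0,1]$. Taking $\tau=1$ shows that $P\oplus P'$ is a
symplectic subspace of $T_nM$. Taking $\tau$ to $0$ shows that it is isomorphic
to $\kp_\C$ as a representation of $K_n$. Its symplectic complement is the kernel
of $d\psi_\kp$ on $T_nN$, and has dimension $\dim N-\dim\kp$. This proves the
first claim.

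Suppose that $v^\psi_n=0$. The space $T_nZ$ contains $[\beta,\kk]\cdot n$. For
$X\in\kk$,
\begin{equation}\label{eq positive}
\omega(v^X,\beta v^X)=\langle\mu(n),[X,[\beta,X]]\rangle=|[\beta,X]|^2.
\end{equation}
So $[\beta,\kk]\cdot n\cong[\beta,\kk]$ is a symplectic subspace with positive
weights. Therefore,
$a_\beta^+(T_nM)\geq a_\beta(\kk)+a_\beta(\kp)=a_\beta(\kg)$. Now use
\eqref{eq w}.
\end{proof}

\begin{lemma} \label{lem EZ}
Near $\mu^{-1}(0)\cap N$, we have $\cE_Z=\Lambda_JTZ\otimes L$. This holds on all
of $Z$ if $A_n=0$ for all $n\in Z$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem small}, $Z$ is symplectic there. The symplectic complement of
$TZ$ in $TM|_Z$ is the sum of its intersection with $TN$ and of $P$. For
$y\in\kp$, let $\partial_y$ be the vector in the first summand with
$d\psi_\kp(\partial_y)=y$. Then $\omega(\partial_y,v^{y'})=(y,y')$. As $A_n$ is
small or zero, the restrictions of $\omega$ to the two summands can be scaled to
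zero through symplectic forms. Then $J\partial_y=v^y$ is a compatible complex
structure, and its exterior algebra is the Clifford module \eqref{eq Lambda}.
\end{proof}

\begin{lemma} \label{lem limits}
The limits defining $Q_G(M)$ and $Q(M_0)$ exist, and do not depend on the
$K$-invariant inner product on $\kg$.
\end{lemma}

\begin{proof}
At a zero of $v^\psi$ in $N$, we have
$\langle\mu,\beta\rangle=|\beta|^2=|\mu|^2$. For $\cE\otimes V^*$, the estimate
\eqref{eq w} therefore gives $w\geq|\mu|^2-C_V|\mu|$, for a constant $C_V$. So
$w>0$ at zeroes with $|\mu|>C_V$. By Lemma \ref{lem small} and properness, there
is a $\delta>0$ such that, for $\cE$ itself, $w>0$ at zeroes with
$0<|\mu|<\delta$. By Propositions \ref{prop an top} and \ref{prop vanish}, the
multiplicity of $V$ in $q(r)$ is constant for $r>C_V$, and $q(r)^K$ is constant
for $r<\delta$.

The constants $C_V$ and $\delta$ can be chosen locally uniformly in the inner
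product. A small change of the inner product creates no zeroes on the compact
boundary of a given set $N_r$. So it does not change the index on that set. Hence
the limits are locally constant on the convex set of invariant inner products.
\end{proof}

In the next lemma, $G$ may be any Lie group, and $\psi$ may be dual to $\mu$ for
any invariant family of inner products on $\kg$, parametrised by $M$.

\begin{lemma} \label{lem regular}
Suppose that $0$ is a regular value of $\mu$, and that $M_0$ is compact. Then the
invariant index on a small neighbourhood of $\mu^{-1}(0)$ is the Riemann--Roch
number of $M_0$ with coefficients in the reduced line bundle $L_0$. This holds
both for the quadruple on $N$ with $\Gamma=K$, and, if $G$ is unimodular, for
$(M,\cE,\psi,0)$ with $\Gamma=G$.
\end{lemma}

\begin{proof}
Near $\mu^{-1}(0)$, the action is locally free, so $v^\psi$ vanishes only on
$\mu^{-1}(0)$. The map $\psi$ identifies a neighbourhood of $M_0$ in $M/G$ with a
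neighbourhood of the zero section in the orbifold vector bundle
$\nu=\mu^{-1}(0)\times_G\kg$. In both settings, invariant sections are sections
over this orbifold, and $D$ descends to an operator of Dirac type on it.

Along $M_0$, the bundle $TM$ descends to $TM_0\oplus\nu\oplus\nu$, whose last two
summands are the normal and the orbit directions. The orbit directions are
isotropic. As in the proof of Lemma \ref{lem EZ}, after a homotopy we have
$\cE=\Lambda_JTM_0\otimes L_0\otimes\Lambda\nu_\C$ and
$\Phi=y\wedge{}+\iota_y$.

On the total space of $\nu$, consider the sum of \eqref{eq osc} and the
horizontal lift of the Dirac operator on $M_0$, for a Euclidean connection. The
two summands anticommute. So the kernel of the sum is the kernel of the Dirac
operator on $M_0$, multiplied by a Gaussian. The sum satisfies
\eqref{eq coercive}, and near $M_0$ it equals $D_t$ up to a term of order zero
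that does not depend on $t$. The proof of Lemma \ref{lem excision}(a) applies
verbatim, and shows that the two indices are equal.
\end{proof}

\subsection{Proof of Theorem \ref{thm QR}}

\emph{Part (a).} Let $\kr$ and $\kn$ be the radical and the nilradical of $\kg$.
Since the Levi subgroups are compact, $\kg=\kk+\kr$. The space $\kt_0=\kk\cap\kn$
is central in $\kg$, because its elements act both nilpotently and semisimply.
Take a $K$-invariant complement to $\kt_0$ in $\kn$, and extend it to a
$K$-invariant complement $\kp$ to $\kk\cap\kr$ in $\kr$. Then
$\kg=\kk\oplus\kp$, and
\[
[\kp,\kp]\subset\kn\subset\kt_0\oplus\kp.
\]
Fix a $K$-invariant inner product for which a decomposition
$\kg=\kk'\oplus\kt_0\oplus\kp$, with $\kk=\kk'\oplus\kt_0$, is orthogonal. Use it
to write $\mu=\mu'+\mu_0+\mu_\kp$ on $N$, and to define norms. For $R\geq1$, the
map $\psi=\mu'+R\mu_0+\mu_\kp$ is dual to $\mu$ for another invariant inner
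product, with the same space $\kp$. By Lemma \ref{lem limits}, we may use it to
compute $Q_G(M)$ and $Q(M_0)$.

Let $n\in N$ be a zero of $v^\psi$ with $w(n)\leq0$. Then $\mu_\kp(n)=0$. As
$\kt_0$ is central, \eqref{eq w} implies that
\[
|\mu'(n)|^2+R|\mu_0(n)|^2\leq C|\mu'(n)|,
\]
with $C$ independent of $R$. So $|\mu'(n)|\leq C$ and
$|\mu_0(n)|\leq CR^{-1/2}$. By properness, $n$ lies in a compact set that does
not depend on $R$. On that set, $A'_n$ is bounded. Furthermore,
$A_n=\langle\mu_0(n),[\cdot,\cdot]\rangle$ is $O(R^{-1/2})$. So if $R$ is large
enough, then Lemma \ref{lem small} applies at $n$, and shows that $\mu(n)=0$.

Hence $w>0$ at all zeroes outside $\mu^{-1}(0)$. By Proposition
\ref{prop vanish}, the number $q(r)^K$ does not depend on $r$. This proves (a).

\medskip\noindent
\emph{Part (b).} Choose the inner product so that $\kk\perp\kp$. Since
$[\kp,\kp]\subset\kp$, we have $A_n=0$ for all $n\in Z$. So $Z$ is a prequantised
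Hamiltonian $K$-manifold with a proper momentum map. By Theorem \ref{thm Z} and
Lemma \ref{lem EZ}, the element $q(r)$ is the index of the deformed Riemann--Roch
symbol on $Z\cap N_r$. The theorem of Ma and Zhang \cite{MaZ} (see also
\cite{P11}) states that for large $r$, the multiplicity of $V_\lambda$ in this
index is $Q(Z_\lambda)$.

Let $S<G$ be the connected subgroup with Lie algebra $\kp$. The map $S\to G/K$ is
a covering, hence a diffeomorphism. So $G=K\ltimes S$ and $M=S\times N$. As $S$
fixes $\lambda$, we have $M_\lambda=Z_\lambda$.

\medskip\noindent
\emph{Part (c).} Let $H<G$ be the given subgroup. After conjugation, a maximal
compact subgroup $H_0\cong S^1$ of $H$ lies in $K$. The hyperbolic plane
$\DD=H/H_0$, with the area form of curvature $-1$, is prequantised by its
canonical bundle $L_\DD$. Its momentum map $\mu_\DD$ vanishes nowhere, because
$H_0$ acts nontrivially on the fibre at $eH_0$.

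Let $Y\subset\kg^*$ be the annihilator of $\kh$. The $H_0$-fixed part of $\kh^*$
is a line. So there is a $\beta\in\kh_0$ whose dual $\xi\in\kg^*$ restricts to
$\mu_\DD(eH_0)$ on $\kh$. Let $M$ be the reduction of $T^*G\times\DD$ by $H$,
that is, the symplectic induction of $\DD$ \cite{KKS}. It is prequantised, and
\[
M=G\times_{H_0}Y,\qquad \mu[g,\eta]=\Ad^*(g)(\xi+\eta).
\]
Take $N=K\times_{H_0}Y$. Then $\mu|_N$ is proper, and $\mu$ vanishes nowhere. We
have $\psi[e,\eta]=\beta+\eta^\sharp$, where $\eta^\sharp\in\kh^\perp$ is dual to
$\eta$. So the zeroes of $v^\psi$ form the orbit of $o=[e,0]$.

By property 2 in Subsection \ref{sec TE}, the number $Q_G(M)^K$ is the
$H_0$-invariant part of the index of $\sigma_\psi|_Y$. Along $Y$, we identify
$TM$ with $(\kh/\kh_0)\oplus\kh^\perp\oplus Y$, and $\cE$ with $Y\times\cE_o$.
Then
\[
\sigma_\psi(\eta,\zeta)=ic(0,\eta^\sharp,\zeta+\beta\cdot\eta).
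\]
The term $\beta\cdot\eta$ can be removed by a linear homotopy. What remains is
the Bott symbol of $Y$, tensored with a graded representation $E'$ of $H_0$ such
that $\cE_o=E'\otimes\Lambda Y_\C$. This $E'$ is a two-dimensional Clifford
module for $\kh/\kh_0$. So $E'^+$ and $E'^-$ are one-dimensional, and the index
is $E'^+-E'^-$.

The subspace $Y\subset T_oM$ is isotropic, and $Y^\omega/Y=T_{eH_0}\DD$. So
$T_oM\cong T_{eH_0}\DD\oplus Y_\C$. As ungraded representations of $H_0$,
\[
\cE_o\cong(\Lambda_JT\DD\otimes L_\DD)_{eH_0}\otimes\Lambda Y_\C
=\bigl((L_\DD)_{eH_0}\oplus\C\bigr)\otimes\Lambda Y_\C.
\]
The ring $R(H_0)$ has no zero divisors, so $E'\cong(L_\DD)_{eH_0}\oplus\C$.
Exactly one of $E'^+$ and $E'^-$ is therefore trivial, and $Q_G(M)^K=\pm1$.
\hfill$\square$

\section{The Hochs--Landsman conjecture} \label{sec HL}

Now let $G$ be a unimodular Lie group, with any number of connected components.
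Let $M$ be a prequantised proper $G$-manifold. Suppose that $M/G$ is compact, and
that $0$ is a regular value of $\mu$. Let $D$ be the Dirac operator on $\cE$. The
quantity on the left hand side of \cite[Conjecture 1.1]{HL} is the image of the
class of $D$ under the analytic assembly map, followed by the map induced by the
trivial representation. By Theorem 2.7 and Bunke's appendix in \cite{MZ}, the
conjecture is the equality
\begin{equation}\label{eq HL}
\dim(\ker D^+)^G-\dim(\ker D^-)^G=Q(M_0).
\end{equation}
The reduced space may be empty. In that case $Q(M_0)=0$, as in the example that
follows the conjecture in \cite{HL}.

\begin{theorem} \label{thm HL}
\begin{enumerate}
\item[(a)] The equality \eqref{eq HL} holds if the identity component $G^0$ is
amenable.
\item[(b)] If $M_0$ is nonempty, then $G^0$ is amenable, so \eqref{eq HL} holds.
\item[(c)] The equality \eqref{eq HL} fails for $G=\PSL(2,\R)$, $M=\DD$ and
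$L=L_\DD$.
\end{enumerate}
\end{theorem}

\subsection{The counterexample}

Here $\cE^+=L_\DD$ and $\cE^-=\Lambda^{1,1}T^*\DD$. The stabiliser of a point
acts nontrivially on the fibre of $\cE^+$. So $\cE^+$ has no nonzero invariant
sections, and $M_0$ is empty. The invariant sections of $\cE^-$ are the multiples
of the area form. They lie in $\ker D^-$, since their images are invariant
sections of $\cE^+$. So the left hand side of \eqref{eq HL} is $-1$, and the
right hand side is $0$. This proves (c).

\subsection{Amenable identity components}

We prove (a). There need not be a global slice now, so we use families of inner
products, as in \cite{HM}. Let $\kn\subset\kr$ be the nilradical and the radical
of $\kg$. Since $[\kg,\kr]\subset\kn$, there is a canonical decomposition
$\kg/\kn=\ks\oplus\kz$, with $\ks\cong\kg/\kr$ compact semisimple and $\kz$
central. Consider the inner products on $\kg^*$ for which $\ks^*\perp\kz^*$, and
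which are dual to minus the Killing form on $\ks^*$. They form a nonempty, convex,
$G$-invariant set. By averaging, there is a $G$-invariant family of such inner
products, parametrised by $M$. Let $\mu^\sharp\colon M\to\kg$ be dual to $\mu$.
Let $\mu_\kn\colon M\to\kn$ be dual to $\mu|_\kn$, for the induced inner products
on $\kn$. For $R>0$, set
\[
\psi_R=\mu^\sharp+R\mu_\kn.
\]
This map is dual to $\mu$ for the family of inner products
$|\xi|^2+R\,|\xi|_\kn|^2$.

As $M/G$ is compact, the left hand side of \eqref{eq HL} is the invariant index
of $(M,\cE,\psi_R,0)$, for $\Gamma=G$. The formula \eqref{eq w} holds for this
quadruple too. By Lemma \ref{lem regular} and Proposition \ref{prop vanish}, part
(a) follows from the next lemma.

\begin{lemma}
If $R$ is large enough, then $w>0$ at all zeroes of $v^{\psi_R}$ outside
$\mu^{-1}(0)$.
\end{lemma}

\begin{proof}
Suppose that for a sequence of values $R\to\infty$, there are zeroes $m_R$ with
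$\mu(m_R)\neq0$ and $w(m_R)\leq0$. Write $\beta_R=\psi_R(m_R)$. After passing to
a subsequence and applying elements of $G$, the points $m_R$ converge to a point
$m$, and lie in a slice at $m$. Then $G_{m_R}\subset G_m$, and
$T_{m_R}M\cong T_mM$ as unitary representations of $G_{m_R}$. Set $\xi=\mu(m)$.
Since $0\neq\beta_R\in\kg_m$ and $0$ is a regular value, we have $\xi\neq0$.

The ideal $\kn$ acts as zero on the irreducible subquotients of $\kg_\C$. So
$\ad\beta_R$ has the same eigenvalues as $\ad\mu^\sharp(m_R)$, and
$a_{\beta_R}(\kg)$ is bounded. By \eqref{eq w}, so is $R|\mu_\kn(m_R)|^2$. Hence
$\xi|_\kn=0$.

Let $\eta\in\ks$ be dual to the component of $\xi$ in $\ks^*$, and let $\ks_\eta$
be its centraliser. Then $\kg_\xi$ is the inverse image of $\ks_\eta$, and
$\kg/\kg_\xi=\ks/\ks_\eta$. The images $\eta_R\in\ks$ of
$\beta_R\in\kg_m\subset\kg_\xi$ lie in $\ks_\eta$. By the choice of the inner
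products, they converge to $\eta$. The computation \eqref{eq positive} shows that
the weights of $\eta$ on the symplectic vector space $\ks/\ks_\eta$ are positive.
Therefore,
\begin{equation}\label{eq lim1}
a^-_{\beta_R}(\kg/\kg_\xi)\longrightarrow0.
\end{equation}
The solvable ideal $\kg_m\cap\kr$ in the compact Lie algebra $\kg_m$ is central,
and the quotient by it embeds into $\ks_\eta$. So
\begin{equation}\label{eq lim2}
a_{\beta_R}(\kg_m)\leq a_{\eta_R}(\ks_\eta)\longrightarrow0.
\end{equation}

The kernel of $\omega$ on $\kg\cdot m$ is $\kg_\xi/\kg_m$. So the symplectic
representation $T_mM$ of $G_m$ contains
$(\kg/\kg_\xi)\oplus(\kg_\xi/\kg_m)_\C$ as a direct summand. It follows that
\[
a^+_{\beta_R}(T_mM)\geq a_{\beta_R}(\kg)-a_{\beta_R}(\kg_m)
-a^-_{\beta_R}(\kg/\kg_\xi).
\]
With \eqref{eq w}, \eqref{eq lim1} and \eqref{eq lim2}, this gives
$\liminf w(m_R)\geq|\xi|^2>0$, which is a contradiction.
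\end{proof}

\subsection{Nonempty reduced spaces}

We prove (b). For reductive groups and proper momentum maps, there is a related
result by Paradan \cite{P15}: the image of $\mu$ is then strongly elliptic.

Suppose that $\mu^{-1}(0)$ is nonempty, and that $G^0$ is not amenable. Let
$\kg'\neq0$ be the largest semisimple quotient of $\kg$ without compact factors.
The group $G$ acts on it by automorphisms. Using the Killing form, we view $\kg'$
as a subspace of $\kg^*$. The set $\mu^{-1}(\kg')$ is closed and invariant, hence
cocompact. For $m$ in this set, let $F(m)$ be the sum of the squares of the real
parts of the eigenvalues of $\ad\mu(m)$ on $\kg'$. The function $F$ is continuous
and invariant, so it has a maximum.

This maximum is positive. Indeed, let $\mu(m)=0$. By the local normal form for
proper Hamiltonian actions \cite{BL}, the image of $\mu$ contains a neighbourhood
of $0$ in the annihilator $\kg_m^\circ$ of $\kg_m$. There is a Cartan
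decomposition $\kg'=\kk'\oplus\kp'$ such that $\kg_m$ maps into $\kk'$. So the
image of $\mu$ contains nonzero elements of $\kp'$, and $F$ is positive at their
inverse images.

Now let $F$ be maximal at $m$. Let $\xi_h\neq0$ be the hyperbolic part in the
Jordan decomposition of $\xi=\mu(m)$. It is fixed by $G_m$. An element $X$ of the
image of $\kg_m$ in $\kg'$ is elliptic, and commutes with $\xi_h$. So
$\tr(\ad X\ad\xi_h)$ is both real and imaginary, hence zero. This means that
$\xi_h\in(\kg_m^\circ)^{G_m}$.

Near $m$, the map $\mu$ sends the fixed point manifold $M^{G_m}$ into
$\xi+(\kg_m^\circ)^{G_m}$. The image of $d_m\mu$ is $\kg_m^\circ$, so this
restriction of $\mu$ is a submersion at $m$. For small $\tau>0$, there is
therefore a point $m'$ with $\mu(m')=\xi+\tau\xi_h$. Then
$F(m')=(1+\tau)^2F(m)>F(m)$. This contradiction completes the proof of Theorem
\ref{thm HL}.
\hfill$\square$

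\end{document}
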